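\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\title[A short proof of $C^{1,\alpha}$ regularity in step two]
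{A short proof of $C^{1,\alpha}$ regularity for quasi-linear equations with H\"ormander vector fields of step two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Citti and Mukherjee proved that solutions of $p$-Laplacian type equations, $1<p<\infty$, built on H\"ormander vector fields of step two have a H\"older continuous horizontal gradient. We give a short proof of their theorem. Two Caccioppoli type inequalities and one Moser iteration bound the whole Euclidean gradient. With this bound, one De Giorgi argument gives H\"older continuity in the singular, degenerate and non-degenerate cases at once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Since H\"ormander's theorem \cite{Hor}, it has been known that a sum of squares of vector fields behaves in many ways like an elliptic operator, provided that iterated commutators generate every direction. Rothschild--Stein \cite{RS} found the sharp linear estimates, and Nagel--Stein--Wainger \cite{NSW} described the underlying geometry. Gradient estimates for quasi-linear equations came much later. The obstacle is that differentiating the equation produces derivatives along the commutators, which the energy does not control.

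Let $\X=(X_1,\ldots,X_m)$, $m\le N$, be smooth vector fields on a domain $\Om\subset\R^N$. We assume that they are of \emph{step two}, that is, the $X_i$ and the $[X_i,X_j]$ span $\R^N$ at each point. We study
\begin{equation}\label{eq:main}
\sum_i X_i^*A_i(\X u)=0,
\end{equation}
where, for some $1<p<\infty$, $\delta\ge0$ and $L\ge1$, the $C^1$ map $A:\R^m\to\R^m$ satisfies
\begin{equation}\label{eq:str}
\begin{gathered}
\inp{DA(z)\xi}{\xi}\ge L^{-1}(\delta+|z|^2)^{\frac{p-2}2}|\xi|^2,\\
|DA(z)|\le L(\delta+|z|^2)^{\frac{p-2}2},\qquad |A(z)|\le L(\delta+|z|^2)^{\frac{p-1}2}.
\end{gathered}
\end{equation}
If $\delta=0$, differentiability is required only for $z\neq0$, and $A$ is continuous at $0$.

For the Euclidean $p$-Laplacian, $C^{1,\alpha}$ regularity for all $p$ is due to DiBenedetto \cite{Dib}, Lewis \cite{Lew} and Tolksdorf \cite{Tol}. In the Heisenberg group, Capogna \cite{Cap} treated $p=2$, and restricted ranges of $p$ were reached in \cite{MM,MZZ}, among other works. Zhong \cite{Zho} then bounded $\X u$ for all $p$ and proved its H\"older continuity for $p\ge2$. Mukherjee--Zhong \cite{MZ} settled $1<p<2$; see the survey \cite{CCZ}. Domokos--Manfredi \cite{DM} considered compact semi-simple groups, and Citti--Mukherjee \cite[Theorems 1.1 and 1.3]{CM} obtained both results for arbitrary fields of step two. We reprove these last two theorems.

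We write $B_r(x)$ for Carnot--Carath\'eodory balls and set
\[
Q(x)=\lim_{r\to0}\frac{\log|B_r(x)|}{\log r},\qquad Tu=([X_i,X_j]u)_{i,j}.
\]

\begin{Thm}\label{thm:1}
Let $u\in\cS^{1,p}(\Om)$ be a weak solution of \eqref{eq:main}, with \eqref{eq:str}. Then $u$ is locally Lipschitz in the Euclidean sense. Every $x_*\in\Om$ has a neighbourhood $U$, determined by the vector fields alone, such that for all balls $B_r\subset U$ and $0<\sigma<1$,
\begin{equation}\label{eq:thm1}
\sup_{B_{\sigma r}}\big(|\X u|+(1-\sigma)r|Tu|\big)\le\frac{c}{(1-\sigma)^{Q/p}}\Big(\fint_{B_r}(\delta+|\X u|^2)^{\frac p2}\,dx\Big)^{\frac1p},
\end{equation}
with $Q=Q(x_*)$ and $c=c(N,p,L)$. The estimate also holds for all balls contained in a compact set $K\subset\Om$, with $Q=\max_KQ(x)$ and with $c$ depending in addition on $K$ and $\X$.
\end{Thm}

\begin{Thm}\label{thm:2}
Under the same hypotheses, $\X u\in C^{0,\alpha}_{\rm loc}(\Om,\R^m)$ with respect to the Carnot--Carath\'eodory metric, for some $\alpha=\alpha(N,p,L)\in(0,1]$. For $B_r$ and $c$ as in either part of Theorem \ref{thm:1}, and for $0<\rho\le r/2$,
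\begin{equation}\label{eq:thm2}
\max_i\osc_{B_\rho}X_iu\le c\Big(\frac\rho r\Big)^\alpha\Big(\fint_{B_r}(\delta+|\X u|^2)^{\frac p2}\,dx\Big)^{\frac1p}.
\end{equation}
\end{Thm}

\begin{Rem}
The wording differs from that of \cite{CM} in three places.
\begin{enumerate}
\item There the upper bound on $DA$ is written for the quadratic form, but it is used throughout as a bound on the matrix. We state it in the form in which it is used. The two agree when $DA$ is symmetric.
\item There the bounds on the fields are normalized and absorbed into $c(N)$. We display this dependence, which cannot be avoided on arbitrary balls: for $X=b(x)\del_x$ on the line, $A(z)=z$ and any smooth $b>0$, there is a solution with $Xu=1/b$. We use the equation only in $B_r$, so if the fields are of step two near a compact $\overline\Om$, all balls in $\Om$ are allowed.
\item In \eqref{eq:thm2}, the ratio $\rho/r$ has to stay away from $1$, as the harmonic functions $\operatorname{Re}(x_1+ix_2)^k$ show.
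\end{enumerate}
\end{Rem}

In \cite{Zho,MZ,CM}, the derivative $Tu$ is controlled in weighted $L^q$ spaces, $q<\infty$, and long chains of weighted inequalities are needed to exploit this. Our simplification is to prove first that $Tu$ is bounded. We have not found this interior estimate for $\delta=0$ in the literature, even for the Heisenberg group.

Put $w=(\delta+|\X u|^2)^{1/2}$, $g=(\delta+|\nabla u|^2)^{1/2}$ and $s=w/g$. The usual Caccioppoli inequality for $\nabla u$, combined with Sobolev's inequality, improves the integrability of $g$, but it raises the power of the possibly small weight $s$. A second inequality, which is Zhong's computation \cite[Lemma 3.5]{Zho} with an arbitrary weight, can be tested with a small \emph{negative} power of $s$, and this lowers the power. Interpolating between the two, we can run Moser's iteration for $g$ in the fixed measure $s^{p-2}dx$.

Once $\nabla u$ is bounded, the commutators are lower order terms at small scales. We then look at each $X_lu$ only near its extreme value, where the equation is uniformly elliptic. The dichotomy that we use there goes back to \cite{Dib}. The truncation, with an integration by parts over the singular region, comes from \cite{Tol,Lie,MZ}. No lemma of these papers or of \cite{CM} is assumed. We also need neither Jerison's Poincar\'e inequality nor any earlier regularity theorem for quasi-linear sub-elliptic equations.

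Section \ref{sec:prel} reduces the geometry to the unit ball, and Section \ref{sec:ap} contains the two inequalities. Theorem \ref{thm:1} is proved in Section \ref{sec:lip}, and Theorem \ref{thm:2} in Section \ref{sec:hold}.

\section{Notations and Preliminaries}\label{sec:prel}

We denote by $\D_t$ the Euclidean ball of radius $t$ about $0$, and put $\D=\D_1$. A vector field is identified with its vector of coefficients, and $X^*=-X-\dv X$. We write $\X\X f=(X_iX_jf)_{i,j}$ and $\X\nabla f=(X_i\del_kf)_{i,k}$. The space $\cS^{1,p}$ consists of those $f\in L^p$ with $\X f\in L^p$. A weak solution of \eqref{eq:main} satisfies $\int\inp{A(\X u)}{\X\varphi}=0$ for all $\varphi\in C_0^\infty$. The distance $d(x,y)$ is the infimum of $\|a\|_\infty$ over curves from $x$ to $y$ with $\gamma'=\sum a_iX_i(\gamma)$ on $[0,1]$.

\begin{Def}
A system $\X=(X_1,\ldots,X_n)$ of smooth vector fields on $\overline\D$ is \emph{$\Gamma$-admissible}, $\Gamma\ge1$, if $\|X_i\|_{C^{N+3}}\le\Gamma$ for all $i$ and, at each point,
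\begin{equation}\label{eq:adm}
\sum_i(X_i\cdot\xi)^2+\sum_{i,j}([X_i,X_j]\cdot\xi)^2\ge\Gamma^{-2}|\xi|^2\qquad\text{for all }\xi\in\R^N.
\end{equation}
\end{Def}

From now on, $c$ denotes positive constants depending only on $N,n,\Gamma,p,L$, and $O(t)$ is a quantity bounded by $ct$. Inverting the matrix of the quadratic form \eqref{eq:adm}, we get
\begin{equation}\label{eq:span}
\del_k=\sum_ia_{ki}X_i+\sum_{i,j}a_{kij}[X_i,X_j],\qquad \|a_{ki}\|_{C^{N+2}}+\|a_{kij}\|_{C^{N+2}}\le c.
\end{equation}

\subsection{Sub-elliptic metrics}
The next two lemmas are elementary step two versions of the nilpotent approximation of \cite{RS} and the scaling maps of \cite{NSW}. The first serves only to make $\Gamma$ independent of the fields.

\begin{Lem}\label{lem:chart}
Let $x_*\in\Om$ and $k=\rank\X(x_*)$. After a constant orthogonal change of the frame $\X$, there are $\lambda>0$ and a chart centred at $x_*$, with constant Jacobian, in which $\lambda\X$ is $\Gamma(N)$-admissible and $\lambda X_i(0)=e_i$ for $i\le k$.
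\end{Lem}

\begin{proof}
Rotate the frame so that $X_i(x_*)=0$ for $i>k$. Take affine coordinates $(x',x'')\in\R^k\times\R^{N-k}$ with $x_*=0$ and $X_i(0)=e_i$ for $i\le k$. For $j\le k$, let $\ell_{ij}=\del_jX_i''(0)\in\R^{N-k}$. Replacing $x''$ by $x''-\frac14\sum_{i,j\le k}(\ell_{ij}+\ell_{ji})x_ix_j$, we arrange that $\ell_{ij}=-\ell_{ji}$ for $i,j\le k$. Then $[X_j,X_i]''(0)$ equals $2\ell_{ij}$ if $i,j\le k$, equals $\ell_{ij}$ if $j\le k<i$, and vanishes if $i,j>k$. So the $\ell_{ij}$ span $\R^{N-k}$, and after a linear change of $x''$ we have $\sum(\ell_{ij}\cdot\xi'')^2=|\xi''|^2$.

As $\lambda\to0$, the pull-back of $\lambda X_i$ by $(x',x'')\mapsto(\lambda x',\lambda^2x'')$ converges in $C^\infty(\overline\D)$ to $(e_i,\sum_j\ell_{ij}x_j)$, where $e_i$ is read as $0$ for $i>k$. This limit is admissible with a constant depending only on $N$, so any small $\lambda$ will do.
\end{proof}

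Let $\X$ be $\Gamma$-admissible and $x\in\D_{1/2}$. Let $b$ be the matrix with columns $X_i(x)$, and let $\mu_1(x)^2\ge\cdots\ge\mu_N(x)^2$ be the eigenvalues of $bb^T$. We define
\[
S_r=(r^2bb^T+r^4I)^{1/2},\qquad\Phi_r(y)=x+S_ry,\qquad E_r=E_r(x)=\Phi_r(\D),
\]
and we let $\X^r$ be the pull-back of $r\X$ by $\Phi_r$. The ellipsoids $E_r$ increase with $r$, and
\begin{equation}\label{eq:vol}
E_{r/2}\subset\Phi_r(\D_{1/2}),\qquad |E_r(x)|=|\D|\prod_{i=1}^N r\big(\mu_i(x)^2+r^2\big)^{1/2}.
\end{equation}

\begin{Lem}\label{lem:scale}
There is $r_\Gamma\in(0,1]$, depending only on $N,n,\Gamma$, such that for $r\le r_\Gamma$ we have $E_r\subset\D_{3/4}$, the system $\X^r$ is $c$-admissible, and $B_{r/c}(x)\subset E_r(x)\subset B_{cr}(x)$.
\end{Lem}

\begin{proof}
We have $|S_r|\le cr$, $|S_r^{-1}|\le r^{-2}$ and $|rS_r^{-1}b|\le1$. Hence $X_i^r=rS_r^{-1}X_i\circ\Phi_r$ is bounded by $1$ at the origin, and its derivatives of order $j\ge1$ are $O(r^{j-1})$. Let $\xi=S_r\zeta$. Since $X_i=X_i(x)+O(r)$ on $E_r$, \eqref{eq:adm} gives at each point of $E_r$
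\[
|\xi|^2=r^2|b^T\zeta|^2+r^4|\zeta|^2\le c\sum(rX_i\cdot\zeta)^2+c\sum(r^2[X_i,X_j]\cdot\zeta)^2.
\]
This is \eqref{eq:adm} for $\X^r$.

Next, note that $E_r=\{x+rba+r^2e:|a|^2+|e|^2<1\}$. A horizontal curve from $x$ of length less than $t$ ends at $x+ba+O(t^2)$ with $|a|<t$, so $B_{r/c}\subset E_r$. Conversely, $x+rba+r^2e$ lies within $O(r^2)$ of $\exp(r\sum a_iX_i)x$. It remains to use the standard bound $d(y,y')\le c|y-y'|^{1/2}$ for nearby points. Its constant is uniform: by \eqref{eq:span}, flows and commutator loops of total length $c|y-y'|^{1/2}$ lead from $y$ to within $c|y-y'|^{3/2}$ of $y'$, and one repeats this step.
\end{proof}

In particular, $Q(x)=2N-\rank\X(x)$. In place of the sharp Sobolev inequality, the following estimate is enough. We recall Kohn's proof \cite{Koh} to show how the constant depends on the fields.

\begin{Lem}\label{lem:sob}
Let $\X$ be $\Gamma$-admissible and $\kappa=1+1/N$. For Lipschitz $f$ with compact support in $\D$,
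\[
\|f\|_{2\kappa}+\|f\|_{H^{1/2}}\le c\big(\|f\|_2+\|\X f\|_2\big).
\]
\end{Lem}

\begin{proof}
We may take $f$ smooth, and we extend the $X_i$ to compactly supported fields on $\R^N$. Let $P_k=\del_k(1-\Delta)^{-1/2}$, so that $\|f\|^2_{H^{1/2}}\le\|f\|_2^2+\sum_k\int\del_kf\,P_kf$. Inserting \eqref{eq:span} and integrating by parts once, we bound the sum by $c\|\X f\|_2\sum_k(\|P_kf\|_2+\|\X P_kf\|_2)$. The symbol of $P_k$ satisfies $|P_k(\xi)-P_k(\eta)||\eta|\le c|\xi-\eta|$. Therefore the norm of $[X_i,P_k]$ on $L^2$ is at most $c\int|\zeta||\widehat{X_i}(\zeta)|\,d\zeta\le c$, and so $\|\X P_kf\|_2\le c(\|f\|_2+\|\X f\|_2)$. Finally, $H^{1/2}\subset L^{2\kappa}$.
\end{proof}

\subsection{Sub-elliptic equations}
Equation \eqref{eq:main} is invariant under changes of variables with constant Jacobian, and under $(\X,u)\mapsto(\lambda\X,u/\lambda)$. An orthogonal change of frame conjugates $A$ and preserves \eqref{eq:str}. None of these operations changes $|\X u|$, averages over balls, or the product $r|Tu|$, where $r$ is the radius of a ball. In particular, $u^r=r^{-1}u\circ\Phi_r$ solves \eqref{eq:main} for the system $\X^r$, and
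\begin{equation}\label{eq:ur}
\X^ru^r=(\X u)\circ\Phi_r,\qquad|\nabla u^r|\ge r|\nabla u|\circ\Phi_r.
\end{equation}

We shall use two classical facts, both only qualitatively.
\begin{itemize}
\item[(F)] The mollifications of a function in $\cS^{1,p}$ converge to it in $\cS^{1,p}_{\rm loc}$; see \cite{Fri}.
\item[(E)] Let $V\subset\R^N$ be bounded and open. Let $\mathbf a(x,\xi)$ be smooth on $\overline V\times\R^N$ and satisfy, for some $C$,
\begin{gather*}
\inp{D_\xi\mathbf a\,\eta}{\eta}\ge C^{-1}(1+|\xi|)^{p-2}|\eta|^2,\\
|\mathbf a|+|D_x\mathbf a|+(1+|\xi|)|D_\xi\mathbf a|\le C(1+|\xi|)^{p-1}.
\end{gather*}
Then for each $u_0\in W^{1,p}(V)$, the equation $\dv\mathbf a(x,\nabla v)=0$ has a solution in $u_0+W^{1,p}_0(V)$, and this solution is smooth in $V$; see \cite[Chapter 4]{LU} and \cite{Tol}.
\end{itemize}

\section{Apriori Estimates}\label{sec:ap}

Here $\X=(X_1,\ldots,X_n)$ is $\Gamma$-admissible, $A:\R^n\to\R^n$ is smooth and satisfies \eqref{eq:str} with $\delta>0$, and $u$ is a smooth solution of \eqref{eq:main} in an open subset of $\D$. We call this the \emph{smooth setting}. Test functions are Lipschitz with compact support. We put $\cA=A(\X u)$, $\mathsf a=DA(\X u)$ and
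\begin{gather*}
w=(\delta+|\X u|^2)^{1/2},\qquad g=(\delta+|\nabla u|^2)^{1/2},\qquad F=w^{p-2},\\
h=w+|\X\X u|,\qquad H=g+|\X\nabla u|.
\end{gather*}
By \eqref{eq:span}, and by commuting $\del_k$ with $X_i$,
\begin{equation}\label{eq:chain}
w\le cg,\qquad g\le ch,\qquad h+|\nabla\X u|\le cH,\qquad|\X w|\le h,\qquad|\X g|\le H.
\end{equation}
Let $Y$ be one of the fields $\del_k$ or $\pm X_l$. The chain rule gives
\begin{equation}\label{eq:YA}
Y\cA=\mathsf a\,Y\X u=\mathsf a\,\X Yu+O(Fg).
\end{equation}
Applying $Y$ to the equation, we find
\begin{equation}\label{eq:diff}
\sum_iX_i^*(Y\cA_i)=-\sum_i[X_i,Y]\cA_i+\sum_i(Y\dv X_i)\cA_i.
\end{equation}
The right side is $O(FH)$. Thus, for every test function $\varphi$,
\begin{equation}\label{eq:weak}
\Big|\int\inp{Y\cA}{\X\varphi}\Big|\le c\int FH|\varphi|.
\end{equation}

\subsection{Caccioppoli type inequalities}
The first inequality is the familiar one for $Tu$ (see \cite{MM,Zho}), written for the full gradient.

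\begin{Lem}\label{lem:C1}
For $\beta\ge0$ and every test function $\psi$,
\[
\int FH^2g^\beta\psi^2\le c(1+\beta)^2\int Fg^{\beta+2}(\psi^2+|\X\psi|^2).
\]
\end{Lem}

\begin{proof}
Take $Y=\del_k$ and $\varphi_k=\psi^2g^\beta\del_ku$ in \eqref{eq:weak}, and sum over $k$. Since $\sum_k\del_ku\,\X\del_ku=g\X g$,
\[
\sum_k\inp{\mathsf a\X\del_ku}{\X\varphi_k}=\psi^2g^\beta\Big(\sum_k\inp{\mathsf a\X\del_ku}{\X\del_ku}+\beta\inp{\mathsf a\X g}{\X g}\Big)+2\psi g^{\beta+1}\inp{\mathsf a\X g}{\X\psi}.
\]
The bracket is at least $L^{-1}F|\X\nabla u|^2$. Each of the following is at most $c(1+\beta)FHg^{\beta+1}|\psi|(|\psi|+|\X\psi|)$: the last term above, the error $Fg|\X\varphi_k|$ from \eqref{eq:YA}, the term $FH|\varphi_k|$, and $Fg^{\beta+2}\psi^2$. Hence
\[
\int FH^2g^\beta\psi^2\le c(1+\beta)\int FHg^{\beta+1}|\psi|(|\psi|+|\X\psi|),
\]
and the Cauchy--Schwarz inequality concludes the proof.
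\end{proof}

The point of the second inequality is the factor $w$ on its right side.

\begin{Lem}\label{lem:C2}
For every test function $\phi\ge0$,
\[
\int Fh^2\phi\le c\int Fw\big(h|\X\phi|+H\phi\big).
\]
\end{Lem}

\begin{proof}
Denote the integral on the right by $I$. Take $Y=X_l$ and $\varphi=\phi X_lu$ in \eqref{eq:weak}. As $|X_l\cA|\le cFh$, we obtain $\int\phi\inp{X_l\cA}{\X X_lu}\le cI$. Now write $X_iX_lu=X_lX_iu+[X_i,X_l]u$ and integrate the commutator term by parts:
\[
\int\phi\inp{\mathsf aX_l\X u}{X_l\X u}\le cI-\sum_i\int\cA_i\,X_l^*\big(\phi\,[X_i,X_l]u\big).
\]
The last sum is $O(I)$, because $|\cA|\le LFw$, $|[X_i,X_l]u|\le2h$ and $|X_l[X_i,X_l]u|\le cH$. Summing over $l$ gives $\int F|\X\X u|^2\phi\le cI$. Also, $\int Fw^2\phi\le cI$.
\end{proof}

\section{Local Lipschitz Continuity}\label{sec:lip}

We remain in the smooth setting and put $s=w/g$, so that $0<s\le c$. The next lemma is the main step of the paper.

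\begin{Lem}\label{lem:key}
There is $\gamma\in(0,1)$, depending only on $N,n,\Gamma,p,L$, such that for all $q\ge p$ and all test functions $\psi$,
\begin{equation}\label{eq:key}
\int s^{p-2-\gamma}g^q\psi^2+\Big(\int s^{p\kappa}g^{q\kappa}|\psi|^{2\kappa}\Big)^{1/\kappa}\le cq^4\int s^{p-2}g^q(\psi^2+|\X\psi|^2).
\end{equation}
\end{Lem}

\begin{proof}
Let $\beta=q-p$, and let $R$ be the integral on the right. Since $Fg^{\beta+2}=s^{p-2}g^q$, Lemma \ref{lem:C1} says that
\begin{equation}\label{eq:R}
\int FH^2g^\beta\psi^2\le cq^2R.
\end{equation}
We apply Lemma \ref{lem:C2} with $\phi=s^{-\gamma}g^\beta\psi^2$. By \eqref{eq:chain},
\[
w|\X\phi|\le\gamma h\phi+s^{1-\gamma}g^\beta\big(qH\psi^2+2g|\psi||\X\psi|\big).
\]
Since $s^{1-\gamma}\le c$, $h\le cH$ and $g\le H$, it follows that
\[
\int Fh^2\phi\le c_0\gamma\int Fh^2\phi+cq\int FH^2g^\beta\psi^2+cR,
\]
where $c_0\ge1$ does not depend on $\gamma$ or $q$. We fix $\gamma=1/(2c_0)$ and absorb the first term. Then \eqref{eq:R} and $g\le ch$ give the bound for the first integral in \eqref{eq:key}.

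For the second integral, apply Lemma \ref{lem:sob} to $f=w^{p/2}g^{\beta/2}\psi$. We have $f^2=s^pg^q\psi^2$ and $|\X f|^2\le cq^2FH^2g^\beta\psi^2+2s^pg^q|\X\psi|^2$. So \eqref{eq:R} yields $\|f\|_2^2+\|\X f\|_2^2\le cq^4R$.
\end{proof}

\begin{Thm}\label{thm:aplip}
In the smooth setting, if $u$ is a solution in $E_r$ and $r\le r_\Gamma$, then
\begin{equation}\label{eq:aplip}
\sup_{E_{r/2}}\big(w+r|\nabla u|\big)\le c\Big(\fint_{E_r}w^p\Big)^{1/p}.
\end{equation}
\end{Thm}

\begin{proof}
By Lemma \ref{lem:scale}, \eqref{eq:vol} and \eqref{eq:ur}, it suffices to show that $\sup_{\D_{1/2}}g^p\le c\int_\D w^p$ for solutions in $\D$.

Choose $\vartheta\in(0,1)$ with $(1-\vartheta)(p-2-\gamma)+\vartheta p\kappa=p-2$, and put $\chi=1-\vartheta+\vartheta\kappa>1$. Let $d\nu=s^{p-2}dx$. H\"older's inequality between the two terms on the left of \eqref{eq:key} gives
\[
\Big(\int g^{q\chi}|\psi|^{2\chi}\,d\nu\Big)^{1/\chi}\le cq^4\int g^q(\psi^2+|\X\psi|^2)\,d\nu.
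\]
With $q_j=p\chi^j$, $r_j=\frac12+2^{-j-2}$ and the usual cut-off functions, this reads
\[
\|g\|_{L^{q_{j+1}}(\D_{r_{j+1}},\nu)}\le c^{(j+1)/q_j}\|g\|_{L^{q_j}(\D_{r_j},\nu)}.
\]
The density of $\nu$ is positive and continuous, so iteration yields
\begin{equation}\label{eq:moser}
\sup_{\D_{1/2}}g^p\le c\int_{\D_{3/4}}s^{p-2}g^p.
\end{equation}

To bound this integral, take $\eta\in C_0^\infty(\D)$ with $0\le\eta\le1$ and $\eta=1$ on $\D_{3/4}$. Use \eqref{eq:key} with $q=p$, $\psi=\eta^k$ and $k=(2+\gamma)/\gamma$. By H\"older's inequality and $sg=w$,
\[
J:=\int s^{p-2-\gamma}g^p\eta^{2k}\le c\int s^{p-2}g^p\eta^{2k-2}\le cJ^{\frac2{2+\gamma}}\Big(\int_\D w^p\Big)^{\frac\gamma{2+\gamma}}.
\]
Thus $J\le c\int_\D w^p$. As $s\le c$, the right side of \eqref{eq:moser} is at most $cJ$.
\end{proof}

\subsection{Riemannian approximation}
As in \cite{CC,CCZ,CM}, we add small multiples of the missing directions. If $\X=(X_1,\ldots,X_m)$ is $\Gamma$-admissible and $0<\eps\le1$, then so is
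\[
\X_\eps=(X_1,\ldots,X_m,\eps\del_1,\ldots,\eps\del_N).
\]
We extend $A$ to $\R^{m+N}$ by an average, which also makes it smooth and non-degenerate.

\begin{Lem}\label{lem:ext}
Let $A$ satisfy \eqref{eq:str} with $\delta\ge0$. There are smooth maps $A_\eps:\R^{m+N}\to\R^{m+N}$ that satisfy \eqref{eq:str} with $\delta+\eps^2$ in place of $\delta$ and with a constant $L'(N,p,L)$, and such that $A_\eps(\zeta)\to(A(z),0)$ as $\eps\to0$ and $\zeta\to(z,0)$.
\end{Lem}

\begin{proof}
Let the $m\times N$ matrix $B$ and the vector $y\in\R^m$ have independent standard Gaussian entries. For $\zeta=(z,z')$, put $P\zeta=z+Bz'$ and
\[
A_\eps(\zeta)=\E\big[P^TA(P\zeta+\eps y)\big].
\]
The convolution in $y$ makes $A_\eps$ smooth. The limit follows from dominated convergence and $\E B=0$. Since $A\in W^{1,1}_{\rm loc}$, we have $DA_\eps(\zeta)=\E[P^TDA(P\zeta+\eps y)P]$.

Let $V=(\delta+|P\zeta+\eps y|^2)^{1/2}$ and $W=(\delta+\eps^2+|\zeta|^2)^{1/2}$. The vector $P\zeta+\eps y$ is Gaussian with mean $z$ and covariance $t^2I$, where $t^2=\eps^2+|z'|^2$. We claim that $\mathbb P(V<\tau W)\le c\tau$ for $0<\tau<\frac14$. By homogeneity we may take $W=1$. If $\delta\ge\frac14$, the event is empty. Otherwise $t\ge\frac12$ or $|z|\ge\frac12$, and the component of $P\zeta+\eps y$ along $z$ (any component, if $z=0$) has density at most $c$ on $[-\frac14,\frac14]$. This proves the claim. In the same way, $\mathbb P(|P\xi|<\tau|\xi|)\le c\tau$.

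It follows that $\E V^a\le c(a)W^a$ for every $a>-1$. Since $p-2>-1$, H\"older's inequality gives the two upper bounds in \eqref{eq:str}. For a small fixed $\tau$, the inequalities $\tau W\le V\le W/\tau$ and $|P\xi|\ge\tau|\xi|$ hold together with probability at least $\frac12$. Hence
\[
\inp{DA_\eps(\zeta)\xi}{\xi}\ge L^{-1}\E\big[V^{p-2}|P\xi|^2\big]\ge c^{-1}W^{p-2}|\xi|^2.\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:approx}
Let $\X$ be $\Gamma$-admissible, and let $u$ be a weak solution of \eqref{eq:main} in a neighbourhood of $\overline V$, where $V\Subset\D$ is open. There are $\eps_j\to0$ and smooth solutions $v_j$ in $V$ of the equations given by $\X_{\eps_j}$ and $A_{\eps_j}$, such that $\X_{\eps_j}v_j\to(\X u,0)$ in $L^p(V)$.
\end{Lem}

\begin{proof}
By (F), there are $u_j\in C^\infty(\overline V)$ with $\X u_j\to\X u$ in $L^p(V)$. Choose $\eps_j\to0$ with $\eps_j\|\nabla u_j\|_p\to0$. Then $\zeta_j=\X_{\eps_j}u_j\to(\X u,0)$ in $L^p$, and so $A_{\eps_j}(\zeta_j)\to(A(\X u),0)$ in $L^{p'}$ by Lemma \ref{lem:ext}. Since $|\X_\eps f|\ge\eps|\nabla f|$, fact (E) provides smooth solutions $v_j\in u_j+W_0^{1,p}(V)$.

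Put $\xi_j=\X_{\eps_j}v_j$ and $t_j=\|\xi_j-\zeta_j\|_p$. Testing the equations of $v_j$ and $u$ with $v_j-u_j$, we get
\[
\int\inp{A_{\eps_j}(\xi_j)-A_{\eps_j}(\zeta_j)}{\xi_j-\zeta_j}=\int\inp{(A(\X u),0)-A_{\eps_j}(\zeta_j)}{\xi_j-\zeta_j}\le o(1)\,t_j.
\]
By \eqref{eq:str}, the left side is at least $c^{-1}\int(\delta+\eps_j^2+|\xi_j|^2+|\zeta_j|^2)^{\frac{p-2}2}|\xi_j-\zeta_j|^2$. This in turn is at least $C^{-1}\min\{t_j^2,t_j^p\}$ with $C$ independent of $j$; for $p<2$ one uses H\"older's inequality. Hence $t_j\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}\label{sub:proof1}
We work in the chart of Lemma \ref{lem:chart}, so that all constants depend only on $N,p,L$. Let $U=\D_{\rho_*}$, with $\rho_*=\rho_*(N)$ small. Then $\mu_k\ge\frac12$ in $U$. Moreover, a ball contained in $U$ has radius $O(\rho_*^{1/2})$, so Lemma \ref{lem:scale} applies to all the ellipsoids below.

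Let $B_t(y)\subset U$, and choose $r'=t/c$ with $\overline{E_{2r'}(y)}\subset B_t(y)$. Take $v_j$ from Lemma \ref{lem:approx} with $V=E_{2r'}(y)$. The ellipsoids $E^\eps$ of the system $\X_\eps$ are obtained by replacing $S_\rho^2$ with $S_\rho^2+\eps^2\rho^2I$. Therefore
\begin{equation}\label{eq:Eeps}
E_\rho\subset E^\eps_\rho\quad\text{for all }\rho,\qquad E_{r'}^\eps\subset E_{2r'}\quad\text{for }\eps\le r'.
\end{equation}
Theorem \ref{thm:aplip}, applied to $v_j$ in $E_{r'}^{\eps_j}$, gives
\[
\limsup_{j\to\infty}\ \sup_{E_{r'/2}}\big(|\X v_j|+t|\nabla v_j|\big)\le cM,\qquad M^p=\fint_{B_t(y)}(\delta+|\X u|^2)^{p/2}.
\]
After adding constants, a subsequence of the $v_j$ converges uniformly on $E_{r'/2}$ to a Lipschitz function $v$ with $\X v=\X u$. By \eqref{eq:span}, $u-v$ is constant. So $u$ is Lipschitz near $y$, and
\begin{equation}\label{eq:loc}
\sup_{E_{r'/2}(y)}\big(|\X u|+t|Tu|\big)\le cM.
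\end{equation}

Now let $B_r\subset U$, $y\in B_{\sigma r}$ and $t=(1-\sigma)r$. Then $B_t(y)\subset B_r\subset B_{2r}(y)$. In \eqref{eq:vol}, the first $k$ factors are comparable to the radius, and the others grow at most quadratically with it. Hence $|B_{2r}(y)|\le c(r/t)^{2N-k}|B_t(y)|$. As $2N-k=Q(x_*)$, \eqref{eq:thm1} follows from \eqref{eq:loc}.

Finally, cover a compact set $K$ by finitely many such neighbourhoods of points of $K$. There is $r_K>0$ such that every ball centred in $K$ with radius at most $r_K$ lies in one of them. If $B_r\subset K$ and $r>r_K$, use \eqref{eq:loc} with $t=(1-\sigma)r_K$. Here $r$ and $|B_r|$ are bounded in terms of $K$, and $|B_t(y)|\ge C^{-1}t^{Q}$ with $C=C(K,\X)$. This gives \eqref{eq:thm1} again. \qed

\section{The local $C^{1,\alpha}$ regularity}\label{sec:hold}

We return to the smooth setting and define $\omega(\rho)=\max_l\osc_{E_\rho}X_lu$. Theorem \ref{thm:2} will follow by iterating the next estimate.

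\begin{Prop}\label{prop:osc}
There is $\alpha\in(0,1]$, depending only on $N,n,\Gamma,p,L$, such that if $\rho\le r_\Gamma$ and $g\le\Lambda$ in $E_\rho$, then
\[
\omega(\rho/2)\le\max\big\{2^{-\alpha}\omega(\rho),\,c\rho\Lambda\big\}.
\]
\end{Prop}

We begin with some reductions. The substitution $(u,A,\delta)\mapsto(u/W,\,W^{1-p}A(W\cdot),\,\delta/W^2)$ preserves \eqref{eq:str}, so we may assume that $\sup_{E_\rho}w=1$. Write $\omega=\omega(\rho)$ and $\tau=\omega/24$. We may assume that $\rho\Lambda\le\tau$, and we need only treat indices $l$ with $\osc_{E_\rho}X_lu\ge\omega/2$. Fix such an index. Choose $Y=\pm X_l$ so that $\sup_{E_\rho}Yu=\sup_{E_\rho}|Yu|$, which is at least $\omega/4$. Put
\[
f=\frac{\sup_{E_\rho}Yu-Yu}{\tau}\ge0,\qquad\ell=\frac\Lambda\tau\le\frac1\rho.
\]

On $\{f\le3\}$ we have $w\ge Yu\ge\omega/8$, and hence $1\le w+\sqrt n\,\omega\le(1+8\sqrt n)w$. So $c^{-1}\le F\le c$ on this set, whatever the values of $p$ and $\delta$. By \eqref{eq:YA},
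\begin{equation}\label{eq:f1}
-\tau^{-1}Y\cA=\mathsf a\X f+O(\ell)\quad\text{on }\{f\le3\},
\end{equation}
and $\mathsf a$ is bounded and uniformly elliptic there. Lemma \ref{lem:C1} with $\beta=0$ shows that, for test functions $\psi$ in $E_\rho$ that vanish outside $\{f\le3\}$,
\begin{equation}\label{eq:f2}
\tau^{-1}\|H\psi\|_2\le c\ell\big(\|\psi\|_2+\|\X\psi\|_2\big).
\end{equation}
Lastly, there is a constant vector $\cA_0$ such that $\cB=\cA-\cA_0$ satisfies
\begin{equation}\label{eq:f3}
|\cB|\le c\tau\quad\text{in all of }E_\rho.
\end{equation}
Indeed, if $\sqrt n\,\omega\ge\frac12$, we take $\cA_0=0$. Otherwise $\X u$ ranges in a box of diameter at most $\sqrt n\,\omega$, on which $\frac12\le(\delta+|z|^2)^{1/2}\le\frac32$, and so $|DA|\le c$ on this box.

\subsection{Caccioppoli type inequalities with truncation}

\begin{Lem}\label{lem:trunc}
Let $\eta\in C_0^\infty(E_\rho)$ satisfy $0\le\eta\le1$ and $|\X\eta|^2+|\X\X\eta|\le R^2$, where $R\ge1/\rho$. If $\rho\ell\le k\le1$ and $1\le a<b\le2$, then
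\begin{align}
\int_{\{f<k\}}\eta^2|\X f|^2&\le cR^2k^2\,|\{f<k\}\cap\supp\eta|,\label{eq:t1}\\
\int_{\{b<f<2\}}\eta^2|\X f|^2&\le \frac{cR^2}{(b-a)^2}\,|\{f>a\}\cap\supp\eta|.\label{eq:t2}
\end{align}
\end{Lem}

\begin{proof}
For \eqref{eq:t1}, put $\phi=(k-f)^+$, $I=\|\eta\X\phi\|_2$ and $\Sigma=|\{f<k\}\cap\supp\eta|^{1/2}$. Take $\varphi=\eta^2\phi$ in \eqref{eq:weak}. By \eqref{eq:f1},
\[
I^2\le cIRk\Sigma+c\ell\|\X\varphi\|_1+c\tau^{-1}\|H\varphi\|_1.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:f2}, the last two terms are at most
\[
c\ell\Sigma\big(\|\varphi\|_2+\|\X\varphi\|_2\big)\le c\ell\Sigma(I+Rk\Sigma).
\]
Since $\ell\le Rk$, we conclude that $I\le cRk\Sigma$.

For \eqref{eq:t2}, the test function will be nonzero on $\{f>3\}$, where $F$ may be large. We therefore move all derivatives off $\cA$ there. Let $\zeta_0$ be the continuous function that equals $1$ on $[b,2]$, vanishes outside $(a,3)$, and is linear on $[a,b]$ and on $[2,3]$. Put
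\[
\zeta=\zeta_0(f),\qquad G=\int_0^f\zeta_0(t)^2\,dt,\qquad I=\|\eta\zeta\X f\|_2,\qquad\Sigma=|\{f>a\}\cap\supp\eta|^{1/2}.
\]
Then $0\le G\le2$, and $G=0$ on $\{f\le a\}$. Test \eqref{eq:diff} with $\varphi=\eta^2G$. The derivatives of $\cA$ and $\cB$ agree, so integration by parts gives
\[
-\int\eta^2\zeta^2\inp{Y\cA}{\X f}=\sum_i\int\cB_i\Big(Y^*\big(G\,X_i(\eta^2)\big)+[X_i,Y]^*\varphi\Big)-\sum_i\int\varphi\,\cA_i\,Y\dv X_i.
\]
Divide by $\tau$. On the left we use \eqref{eq:f1}. On the right we use \eqref{eq:f3}, the bound $|[X_i,Y]\eta|\le2R^2$, and $|\cA|\le c\le c\Lambda$. As $1\le R$ and $\ell\le R$, the result is
\[
I^2\le cRI\Sigma+cR^2\Sigma^2+c\int\eta^2\zeta^2|\nabla f|.
\]
Now $|\nabla f|\le cH/\tau$ by \eqref{eq:chain}. Applying \eqref{eq:f2} with $\psi=\eta^2\zeta^2$, we get
\[
\int\eta^2\zeta^2|\nabla f|\le c\Sigma\,\tau^{-1}\|H\eta^2\zeta^2\|_2\le cR\Sigma\Big(R\Sigma+\frac I{b-a}\Big).
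\]
Hence $I\le cR\Sigma/(b-a)$, which implies \eqref{eq:t2}.
\end{proof}

\subsection{De Giorgi's method}
The next two lemmas are those of De Giorgi \cite{DeG}. We include the proofs to show that Lemma \ref{lem:sob} suffices for them. The second is proved by compactness, as in \cite{CV}. In both, $\X$ is any $\Gamma$-admissible system and $\phi$ is Lipschitz on $\D_{3/4}$. All level sets are taken in $\D_{3/4}$.

\begin{Lem}\label{lem:DG1}
Suppose that for all $0\le a<b\le1$ and $\frac12\le t'<t\le\frac34$,
\begin{equation}\label{eq:DG}
\int_{\D_{t'}\cap\{b<\phi<1\}}|\X\phi|^2\le\frac{C_0}{(b-a)^2(t-t')^2}\,|\D_t\cap\{\phi>a\}|.
\end{equation}
There is $\theta=\theta(N,n,\Gamma,C_0)>0$ such that $|\{\phi>0\}|\le\theta$ implies $\phi\le1$ in $\D_{1/2}$.
\end{Lem}

\begin{proof}
Let $a_j=1-2^{-j}$, $t_j=\frac12+2^{-j-2}$ and $m_j=|\D_{t_j}\cap\{\phi>a_j\}|$. Apply Lemma \ref{lem:sob} to $\eta(\min\{\phi,1\}-a_{j+1})^+$, where $\eta$ is a standard cut-off between $\D_{t_{j+2}}$ and $\D_{t_{j+1}}$. With \eqref{eq:DG}, this gives $m_{j+2}\le C^{j+1}m_j^\kappa$, where $C=C(N,n,\Gamma,C_0)$. As $\kappa>1$, we have $m_{2j}\to0$ if $m_0$ is small enough.
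\end{proof}

\begin{Lem}\label{lem:DG2}
Given $C_0,\theta>0$, there is $\theta'=\theta'(N,n,\Gamma,C_0,\theta)>0$ with the following property. If $0\le\phi\le1$, $\int_{\D_{3/4}}|\X\phi|^2\le C_0$, and both $\{\phi=0\}$ and $\{\phi=1\}$ have measure at least $\theta$, then $|\{0<\phi<1\}|\ge\theta'$.
\end{Lem}

\begin{proof}
Otherwise there are systems $\X^{(j)}$ and functions $\phi_j$ satisfying the hypotheses, with $|\{0<\phi_j<1\}|\to0$. Along a subsequence, $\X^{(j)}\to\X$ in $C^{N+2}$. By the $H^{1/2}$ bound of Lemma \ref{lem:sob}, we may also assume that $\phi_j\to\phi$ in $L^1(\D_{3/4})$. Since $\|\X^{(j)}\phi_j\|_1^2\le C_0|\{0<\phi_j<1\}|\to0$, we have $\X\phi=0$ in the sense of distributions. The commutators then annihilate $\phi$ too, so $\phi$ is constant by \eqref{eq:span}. But each $\phi_j$ is at $L^1$-distance at least $\theta$ from every constant, a contradiction.
\end{proof}

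\begin{proof}[Proof of Proposition \ref{prop:osc}]
Let $\tilde f=f\circ\Phi_\rho$, and recall that $\X^\rho$ is $c$-admissible. A standard cut-off between $\D_{t'}$ and $\D_t$, transported to $E_\rho$, satisfies the hypothesis of Lemma \ref{lem:trunc} with $R=c/(\rho(t-t'))$. Put
\[
\phi_j=2(1-2^j\tilde f),\qquad j\ge0.
\]
By \eqref{eq:t2}, the function $\tilde f-1$ satisfies \eqref{eq:DG} for $\X^\rho$ with $C_0=c$. By \eqref{eq:t1} with $k=2^{-j}(1-a/2)$, so does $\phi_j$, as long as $\rho\ell\le2^{-j-1}$. For these $j$, \eqref{eq:t1} also gives $\int_{\D_{3/4}}|\X^\rho\phi_j^+|^2\le C_0$, after enlarging $C_0$.

Take the corresponding $\theta$ and $\theta'$ from Lemmas \ref{lem:DG1} and \ref{lem:DG2}, and fix an integer $J>|\D|/\theta'$. If $\rho\ell>2^{-J-1}$, then $\omega\le c\rho\Lambda$ and we are done. So we assume that $\rho\ell\le2^{-J-1}$.

\emph{Case 1: $|\{\tilde f>1\}|\le\theta$.} Lemma \ref{lem:DG1} gives $0\le\tilde f\le2$ in $\D_{1/2}$. Hence $\osc_{E_{\rho/2}}X_lu\le2\tau=\omega/12$.

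\emph{Case 2: $|\{\tilde f>1\}|>\theta$.} Let $0\le j<J$. If $|\{\tilde f\le2^{-j-1}\}|>\theta$, then Lemma \ref{lem:DG2}, applied to $\min\{\phi_j^+,1\}$, gives $|\{2^{-j-1}<\tilde f<2^{-j}\}|\ge\theta'$. These sets are disjoint, so this cannot happen for all $j<J$. Thus $|\{\phi_{j+1}>0\}|\le\theta$ for some $j<J$. Lemma \ref{lem:DG1} gives $\phi_{j+1}\le1$ in $\D_{1/2}$, so that $\tilde f\ge2^{-J-1}$ there. Hence $\osc_{E_{\rho/2}}X_lu\le\omega-2^{-J-1}\tau$.

The proposition follows with $2^{-\alpha}=1-2^{-J-1}/24$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
First let $u$ be a solution in $E_r$ in the smooth setting. By Theorem \ref{thm:aplip}, in $E_{r/2}$ we have $w\le cM$ and $g\le cM/r$, where $M^p=\fint_{E_r}w^p$. Iterating Proposition \ref{prop:osc} with $\Lambda=cM/r$, and using $\alpha\le1$, we obtain
\[
\omega(\rho)\le c(\rho/r)^\alpha M\qquad\text{for }0<\rho\le r/2.
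\]

Now let $u$ be a weak solution and $B_r\subset U$. Apply this estimate to the approximations $v_j$ of Section \ref{sub:proof1}, built for $B_t(y)=B_r$. There $n=m+N$ and $\Gamma=\Gamma(N)$, so $\alpha=\alpha(N,p,L)$. A subsequence of $\X v_j$ converges to $\X u$ almost everywhere. Hence \eqref{eq:Eeps} and Lemma \ref{lem:scale} give \eqref{eq:thm2} for $\rho\le r/c$. For $r/c<\rho\le r/2$, \eqref{eq:thm2} follows from \eqref{eq:thm1}.

For $B_r\subset K$, apply this to the concentric ball of radius $\min\{r,r_K\}$, and again use \eqref{eq:thm1} for the larger values of $\rho$. Finally, \eqref{eq:thm2} holds about every point, so $\X u$ has a representative in $C^{0,\alpha}_{\rm loc}(\Om,\R^m)$. \qed

\subsection{Concluding remarks}
The fields were not assumed to be divergence-free, linearly independent or of constant rank. Apart from the geometry of Section \ref{sec:prel}, the step two hypothesis enters only through the inequality $g\le ch$ in the proof of Lemma \ref{lem:key}. That inequality fails in higher step, and our argument gives no result there.

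\end{document}
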